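\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sym}{sym}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\CC}{\mathbb C}
\newcommand{\D}{\mathbf D}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\bc}{\mathbf c}
\newcommand{\FF}{\mathfrak z(\hat{\mathfrak g})}
\newcommand{\hv}{\mathsf h^\vee}
\newcommand{\vac}{\mathbf 1}

\title{Big Algebras in All Types and Moments of Adjoint Orbits}
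\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the classical types and in type $G_2$, Hausel's big algebra is generated by the iterated Kirillov--Wei derivatives of suitable basic invariants. Such invariants were conjectured to exist for every simple Lie algebra. We prove that they exist if and only if the type is not $F_4$ or $E_8$. The proof rests on an elementary necessary and sufficient condition for the derivatives to commute. We also give closed formulas for generators of the big algebra and of the Feigin--Frenkel center in every type, including $F_4$ and $E_8$.
\end{abstract}

\maketitle

\section{Introduction}

Hausel \cite{Hausel} attached to each finite-dimensional irreducible representation of a complex semisimple group a commutative algebra, the \emph{big algebra}. It puts a ring structure on the equivariant intersection cohomology of an affine Schubert variety. For $\mathrm{GL}_n$, it is generated by iterated derivatives of the coefficients of the characteristic polynomial. Ngo \cite{Ngo} wrote these generators as differential operators and proved that they commute on polynomial representations, using Capelli identities and Bethe subalgebras in place of the theorem of Feigin and Frenkel.

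We determine the simple Lie algebras whose big algebras have such a description, and we characterize the invariants whose derivatives commute. In the two types where the description fails, we find a formula that replaces it.

\subsection{Big algebras}
Let $G$ be a connected complex reductive group with Lie algebra $\g$. Fix a non-degenerate invariant symmetric form on $\g$ and an orthonormal basis $\{X_i\}$. Let $\sC$ be the algebra of $G$-equivariant polynomial maps $\g\to U(\g)$. The \emph{Kirillov--Wei operator} on $\sC$ is
\[
(\D F)(Y)=\sum_i\partial_{X_i}F(Y)\cdot X_i .
\]
A representation $V$ gives a homomorphism from $\sC$ to the Kirillov algebra $\sC(V)=(\CC[\g]\otimes\End V)^G$. For a generating set $\bc=\{c_q\}$ of $\CC[\g]^G$, put
\[
\sB_\bc=\langle \D^kc_q\mid k\ge0,\ c_q\in\bc\rangle\subset\sC,
\]
and let $\sB_\bc(V)$ be its image in $\sC(V)$. Finite-dimensional representations separate the elements of $U(\g)$, so $\sB_\bc$ is commutative exactly when all the $\sB_\bc(V)$ are.

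When $\g$ is simple, we normalize the form by $(\theta,\theta)=2$, where $\theta$ is the highest root. We write $\hv$ for the dual Coxeter number and $d_1,\dots,d_r$ for the degrees of the basic invariants. Put $x[j]=xt^j$ and $\hat\g_-=t^{-1}\g[t^{-1}]$. The \emph{Feigin--Frenkel center} $\FF$ is a commutative subalgebra of $U(\hat\g_-)$, recalled in Section~\ref{s6}. For $z\in\CC^\times$, define a homomorphism $\varrho_z\colon U(\hat\g_-)\to\CC[\g]\otimes U(\g)$ by
\[
\varrho_z(x[-j])(Y)=z^{-j}x+\delta_{j1}(x,Y).
\]
The algebra $\sB=\varrho_z(\FF)\subset\sC$ does not depend on $z$. Its image in $\sC(V)$ is the big algebra of $V$.

One has $\sB_\bc=\sB$ for a suitable $\bc$ in types $A$, $B$, $C$, $D$ and $G_2$, and this was conjectured to hold in all types; see \cite[Section~2.1]{Hausel}. The conjecture goes back to Molev and Yakimova \cite{MY} and to Yakimova \cite{Yakimova}.

\subsection{Main results}
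Let $K\subset G$ be a maximal compact subgroup, with Lie algebra $\mathfrak k$, such that $i\mathfrak k$ contains the coroots. The \emph{moments} of a coweight $\omega$ are the invariant polynomials
\[
c^\omega_d(Y)=\int_K(\Ad(k)\omega,Y)^d\,dk .
\]
Our first theorem settles the conjecture.

\begin{Theorem}\label{main}
Let $\g$ be simple.
\begin{enumerate}
\item[(i)] If $\g$ is not of type $F_4$ or $E_8$, there are homogeneous free generators $\bc$ of $\CC[\g]^G$ with $\sB_\bc=\sB$. In particular, $\sB_\bc(V)$ is commutative for every $V$. In types $E_6$ and $E_7$, one can take $c_q=c^\omega_{d_q}$ with $\omega$ a minuscule coweight.
\item[(ii)] If $\g$ is of type $F_4$ or $E_8$, then $\sB_\bc(V(\lambda))$ is non-commutative for every generating set $\bc$, homogeneous or not, and every regular dominant integral weight $\lambda$.
\end{enumerate}
\end{Theorem}

Call an invariant $c$ \emph{admissible} if, for every $Y\in\g$, the element $\D^3c(Y)\in U(\g)$ acts in the adjoint representation by an operator lying in $\ad\g$.

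\begin{Theorem}\label{criterion}
Let $\g$ be reductive and let $\bc$ generate $\CC[\g]^G$. The following are equivalent:
\begin{enumerate}
\item[(a)] every $c_q$ is admissible;
\item[(b)] $\sB_\bc$ is commutative;
\item[(c)] $[\D^2c_p,\D^4c_q]=0$ for all $p,q$.
\end{enumerate}
If $\g$ is simple and the $c_q$ are homogeneous free generators, they are also equivalent to
\begin{enumerate}
\item[(d)] $\sB_\bc=\sB$.
\end{enumerate}
\end{Theorem}

The equivalence of (a)--(c) is proved by a calculation in $U(\g)$, without Yangians or affine Lie algebras. It contains the commutativity theorem of \cite{Ngo}; see Example~\ref{gln}.

We next give generators in all types. For $\xi\in\g$ and a formal variable $\varepsilon$, put
\[
\Gamma(\xi)=\exp\Bigl(\sum_{j=1,3,5,\dots}\frac{2\varepsilon^j}{j}\,\xi[-j]\Bigr)\in U(\hat\g_-)[[\varepsilon]].
\]
For a minuscule coweight $\omega$, define
\begin{equation}\label{minuscule}
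S^\omega(\varepsilon)=\int_K\Ad(k)\Gamma(\omega)\,dk,\qquad
B^\omega_{a,b}(Y)=\int_K(\Ad(k)\omega,Y)^a\Ad(k)(\omega^b)\,dk .
\end{equation}
Thus $B^\omega_{a,b}$ is a multiple of $\D^bc^\omega_{a+b}$. Let $\s\simeq\mathfrak{sl}_2$ be the subalgebra attached to $\theta$. Let $\Sigma\subset\s\cap i\mathfrak k$ be the $2$-sphere $(\xi,\xi)=1/2$, which passes through $\theta^\vee/2$, with its rotation-invariant measure. On $K\times\Sigma\times\Sigma$, put
\[
w=\xi_1+\xi_2,\qquad d\mu=(w,w)^{\hv-2}\,dk\,d\xi_1\,d\xi_2 .
\]
For $\omega=\theta^\vee$, define
\begin{equation}\label{quasi}
\begin{aligned}
S^\omega(\varepsilon)&=\int\Ad(k)\bigl(\Gamma(\xi_1)\Gamma(\xi_2)\bigr)\,d\mu,\\
B^\omega_{a,b}(Y)&=\int(\Ad(k)w,Y)^a\Ad(k)\Bigl(\sum_{j=0}^b\binom bj\xi_1^j\xi_2^{b-j}\Bigr)\,d\mu .
\end{aligned}
\end{equation}
In both cases write $S^\omega(\varepsilon)=\sum_dS^\omega_d\varepsilon^d$. In the numbering of \cite{Bourbaki}, set
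\[
\Lambda=\begin{cases}
\{\varpi_1^\vee\}&\text{in types }A_r,\ B_r,\ E_6,\ F_4,\\
\{\varpi_r^\vee\}&\text{in types }C_r,\ E_7,\ E_8,\ G_2,\\
\{\varpi_1^\vee,\varpi_r^\vee\}&\text{in type }D_r.
\end{cases}
\]
Then $\Lambda=\{\theta^\vee\}$ in types $G_2$, $F_4$ and $E_8$. In the other types it consists of minuscule coweights.

\begin{Theorem}\label{explicit}
Let $\g$ be any simple Lie algebra.
\begin{enumerate}
\item[(i)] If $\omega$ is minuscule or $\omega=\theta^\vee$, then $S^\omega_d\in\FF$ and $B^\omega_{a,b}\in\sB$ for all $d,a,b$.
\item[(ii)] There are $\omega_1,\dots,\omega_r\in\Lambda$ such that the moments $c^{\omega_q}_{d_q}$ freely generate $\CC[\g]^G$. For any such choice, the $S^{\omega_q}_{d_q}$ form a complete set of Segal--Sugawara vectors, and the $B^{\omega_q}_{a,b}$ with $a+b=d_q$ generate $\sB$.
\end{enumerate}
\end{Theorem}

If the ordered binomial sum in \eqref{quasi} were replaced by $w^b$, we would get a multiple of $\D^bc^{\theta^\vee}_{a+b}$. So the failure in types $F_4$ and $E_8$ is repaired by a change of ordering inside $U(\mathfrak{sl}_2)$.

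\subsection{Related works}
For $c$ homogeneous of degree $d$, the element $\D^kc(Y)$ is a multiple of the symmetrization of the shift $\partial_Y^{d-k}c$. In this language, suitable generators were found by Tarasov \cite{Tarasov} in type $A$, by Molev and Yakimova \cite{MY} in types $B$, $C$, $D$, and by Yakimova \cite{Yakimova} in type $G_2$.

The closest work to ours is \cite{Yakimova}. The adjoint action of $\D^3c$ is, up to normalization, Yakimova's $\mathsf m(c)$. She obtains a Segal--Sugawara vector by symmetrization whenever all iterates $\mathsf m^j(c)$ are again symmetric invariants, and she conjectures that every exceptional Lie algebra has basic invariants with this property. The property implies admissibility. By Remark~\ref{rem:m} and Proposition~\ref{none}, her conjecture holds in types $E_6$, $E_7$ and fails in types $F_4$, $E_8$.

The existence of a complete set of Segal--Sugawara vectors is due to Feigin and Frenkel \cite{FF}. Formulas were given in type $A$ \cite{CM,CT}, in types $B$, $C$, $D$ \cite{Molev}, and in type $G_2$ \cite{MRR}. We know of no earlier formulas for a complete set in types $E$ and $F$.

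The proof of Proposition~\ref{commutative} combines a leading-term argument of Rybnikov \cite{Rybnikov} with Gelfand's anti-involution trick. The integrals \eqref{minuscule} and \eqref{quasi} are modeled on integration over an affine Schubert variety, as in the Hecke operators of \cite{EFK}. The matrix coefficient in Section~\ref{s5} is suggested by geometric Satake \cite{Ginzburg}. The proofs use neither of these two theories.

We do not determine the singular weights $\lambda$ for which $\sB_\bc(V(\lambda))$ can be commutative in types $F_4$ and $E_8$.

\subsection{Contents}
Section~\ref{s2} sets up the notation. Section~\ref{s3} proves the equivalence of (a)--(c) in Theorem~\ref{criterion}, and Section~\ref{s4} proves Theorem~\ref{main}(ii). Section~\ref{s5} shows that the moments generate the invariants. Section~\ref{s6} proves Theorem~\ref{explicit} and completes the proofs of the other two theorems.

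\section{Notation and preliminaries}\label{s2}

In this section and the next, $\g$ is reductive.

\subsection{Roots and the Chevalley anti-involution}
Let $\h$ be a Cartan subalgebra and $W$ the Weyl group. The form identifies $\h^*$ with $\h$ and $S(\g)$ with $\CC[\g]$. Let $\sigma$ be a Chevalley anti-involution of $U(\g)$. It fixes $\h$ pointwise and preserves the form. Choose root vectors with $(e_\alpha,e_{-\alpha})=1$ and $\sigma e_\alpha=e_{-\alpha}$. We write $\sym\colon S(\g)\to U(\g)$ for symmetrization and put $\{x,y\}=xy+yx$.

Restriction to $\h$ is injective on $\sC$, and $F(Y)\in U(\g)^\h$ for $F\in\sC$ and $Y\in\h$. The formula $F^\sigma(Y)=\sigma(F(\sigma Y))$ defines an anti-involution of $\sC$. It fixes each invariant $c$, as one sees on $\h$, and therefore it fixes each $\D^kc$. At a regular $Y\in\h$, the gradients of any generating set of $\CC[\g]^G$ span $\h$.

\subsection{Admissible invariants}
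A polynomial $f$ on $\g$, possibly vector-valued, defines through the form a constant coefficient operator $f(\partial)$. Put $\langle c,f\rangle=(f(\partial)c)(0)$. This also makes sense when $f$ is a formal series. The pairing is $G$-invariant and non-degenerate in each degree, so it is non-degenerate on the invariants of each degree. We write $y$ for the argument of $f$. Taylor's formula gives $\langle c,e^{(y,Y)}f(y)\rangle=(f(\partial)c)(Y)$. Hence
\begin{equation}\label{Dk}
\D^kc(Y)=\langle c,e^{(y,Y)}y^k\rangle,
\end{equation}
where $y^k\in U(\g)$. The image of this element in the adjoint representation is
\[
A^c_k(Y)=\langle c,e^{(y,Y)}(\ad y)^k\rangle\in\End\g .
\]

\begin{Lemma}\label{odd}
Let $c$ be invariant and let $k$ be odd. For $Y\in\h$, the skew-symmetric operator $A^c_k(Y)$ preserves each root space and vanishes on $\h$. Moreover, $A^c_k(p)p=0$ for all $p\in\g$.
\end{Lemma}

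\begin{proof}
The operator commutes with $\ad\h$, so it preserves $\h$ and the root spaces. Since $\sigma$ fixes $\D^kc(Y)$, the operator is symmetric for the form $(u,\sigma v)$. On $\h$ this form equals $(u,v)$, for which the operator is skew-symmetric. So it vanishes on $\h$. The last statement follows by conjugation and density.
\end{proof}

For $Y\in\h$, we may therefore write
\[
A^c_3(Y)e_\alpha=b_\alpha(Y)e_\alpha,\qquad b_{-\alpha}=-b_\alpha .
\]
Let $I\subset\CC[\g]$ be the homogeneous ideal generated by the coordinates of the cubic maps $y\mapsto[y,[[y,u],[y,v]]]$, where $u,v\in\g$.

\begin{Lemma}\label{ideal}
An invariant $c$ is admissible if and only if $f(\partial)c=0$ for all $f\in I$. In that case, $A^c_k(Y)\in\ad\g$ for all odd $k$ and all $Y\in\g$.
\end{Lemma}

\begin{proof}
An operator that kills the center of $\g$ lies in $\ad\g$ exactly when it is a derivation. Put $y_1=\ad y\otimes1$ and $y_2=1\otimes\ad y$. The failure of $(\ad y)^k$ to be a derivation is the bracket $\g\otimes\g\to\g$ composed with $(y_1+y_2)^k-y_1^k-y_2^k$. For $k=3$, this polynomial is $3y_1y_2(y_1+y_2)$, which gives the generators of $I$. For every odd $k$, it is divisible by $y_1y_2(y_1+y_2)$.
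\end{proof}

\section{A criterion for commutativity}\label{s3}

\subsection{The centralizer of the quadratic elements}

\begin{Lemma}\label{quadratic}
Let $a\in\CC[\g]^G$, $F\in\sC$, $Y\in\g$ and $h=\nabla a(Y)$. Then
\[
[\D^2a,F](Y)=\sum_i\{X_i,\partial_{[X_i,h]}F(Y)\}.
\]
\end{Lemma}

\begin{proof}
Let $H\in\End\g$ be the Hessian of $a$ at $Y$. Equivariance of $\nabla a$ and symmetry of $H$ give
\begin{equation}\label{hessian}
H\circ\ad Y=\ad h=\ad Y\circ H .
\end{equation}
Since $\D^2a(Y)=\sum_iX_i\cdot HX_i$, the commutator equals $\sum_i\{X_i,[HX_i,F(Y)]\}$. Equivariance of $F$ gives $[x,F(Y)]=\partial_{[x,Y]}F(Y)$, and $[HX_i,Y]=[X_i,h]$ by \eqref{hessian}.
\end{proof}

Let $\sA\subset\sC$ be the centralizer of all $\D^2a$ with $a\in\CC[\g]^G$. The formula of the lemma is linear in $h$, so it is enough to let $a$ run over a generating set.

\begin{Proposition}\label{commutative}
The algebra $\sA$ is commutative.
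\end{Proposition}

\begin{proof}
The anti-involution $F\mapsto F^\sigma$ preserves $\sA$. It suffices to show that it is the identity on $\sA$. If it is not, there is a non-zero $F\in\sA$ with $F^\sigma=-F$. Let $\Phi\in\CC[\h]\otimes S(\g)$ be the PBW symbol of $F|_\h$. Let $\Phi_0\ne0$ be its component of lowest degree in the root vectors. Then $\sigma\Phi_0=-\Phi_0$.

Let $Y\in\h$ be regular. By \eqref{hessian}, we have $\D^2a(Y)\in\sum_\alpha\frac{\alpha(h)}{\alpha(Y)}e_\alpha e_{-\alpha}+U(\h)$. Since $F(Y)$ commutes with $\h$, the element $\Phi(Y)$ Poisson commutes with
\begin{equation}\label{vinberg}
\sum_{\alpha>0}\frac{\alpha(h)}{\alpha(Y)}\,e_\alpha e_{-\alpha}\qquad\text{for all }h\in\h .
\end{equation}
The Poisson bracket with $e_\alpha e_{-\alpha}$ does not lower the degree in the root vectors. Its degree-preserving part is $S(\h)$-linear and multiplies $\prod_\beta e_\beta^{n_\beta}$ by $(n_{-\alpha}-n_\alpha)[e_\alpha,e_{-\alpha}]$. So each such monomial occurring in $\Phi_0$ satisfies
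\[
\sum_{\alpha>0}(n_{-\alpha}-n_\alpha)\frac{\alpha(h)}{\alpha(Y)}[e_\alpha,e_{-\alpha}]=0
\]
identically in $Y$ and $h$. The summands have poles along distinct hyperplanes. Hence $n_\alpha=n_{-\alpha}$ for all $\alpha$, and $\sigma\Phi_0=\Phi_0$. This is a contradiction.
\end{proof}

\subsection{Computation of the commutators}
Write
\[
\Psi(x)=x\coth(x/2)=\sum_{j\ge0}\psi_jx^{2j}=2+\frac{x^2}6+\cdots .
\]

\begin{Lemma}\label{formula}
Let $a,c$ be invariants, $Y\in\g$ and $h=\nabla a(Y)$. Let $f_{j,m}\in S^m(\g)$ be the degree $m$ component of the polynomial
\[
f_j(\nu)=\bigl(A^c_{2j+1}(Y+\nu)h,\nu\bigr).
\]
Then
\begin{equation}\label{comm}
[\D^2a,\D^kc](Y)=-k!\sum_{0\le 2j\le k}\psi_j\sym(f_{j,k+1-2j}).
\end{equation}
If $A^c_{2j+1}$ takes values in $\ad\g$, then $f_j=0$. In particular, $f_0=0$.
\end{Lemma}

\begin{proof}
Lemma~\ref{quadratic} and \eqref{Dk} give
\[
[\D^2a,\D^kc](Y)=\bigl\langle c,e^{(y,Y)}\{[h,y],y^k\}\bigr\rangle .
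\]
The formula for the differential of the exponential map reads
\[
\sym(ve^y)=\Bigl(\frac{e^{\ad y}-1}{\ad y}v\Bigr)e^y=e^y\Bigl(\frac{1-e^{-\ad y}}{\ad y}v\Bigr).
\]
It implies $\{u,e^y\}=\sym\bigl((\Psi(\ad y)u)\,e^y\bigr)$. Thus $\{[h,y],e^y\}$ is the symmetrization of the function
\[
\nu\mapsto-\sum_j\psi_j\bigl((\ad y)^{2j+1}h,\nu\bigr)e^{(y,\nu)} .
\]
Taking the part of degree $k+1$ in $y$ gives \eqref{comm}.

Suppose that $A^c_{2j+1}(Y+\nu)=\ad x$. Then $[x,Y+\nu]=0$ by Lemma~\ref{odd}. Since $[h,Y]=0$, we get $f_j(\nu)=(h,[\nu,x])=-(h,[Y,x])=0$.
\end{proof}

By a \emph{triple} we mean an unordered set of roots $\{\alpha,\beta,\gamma\}$ with $\alpha+\beta+\gamma=0$. Any two roots of a triple are linearly independent.

\begin{Lemma}\label{four}
In the notation of Lemma~\ref{formula}, let $Y\in\h$ be regular. For a triple, put $N=(e_\alpha,[e_\beta,e_\gamma])\ne0$ and $\Omega=\alpha(Y)\beta(h)-\alpha(h)\beta(Y)$. Then
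\begin{equation}\label{cubic}
[\D^2a,\D^4c](Y)=4\sum_{\text{triples}}N\Omega\,
\frac{(b_\alpha+b_\beta+b_\gamma)(Y)}{\alpha(Y)\beta(Y)\gamma(Y)}\,\sym(e_{-\alpha}e_{-\beta}e_{-\gamma}).
\end{equation}
\end{Lemma}

\begin{proof}
Both $N$ and $\Omega$ are alternating in $\alpha,\beta,\gamma$, so each summand is well defined. By Lemma~\ref{odd}, $f_{2,1}=0$. Hence the commutator is $-4\sym(f_{1,3})$.

Put $p=Y+\nu$. Since $A^c_3(p)p=0$, we have $f_1(\nu)=(A^c_3(p)Y,h)$. Near $Y$ we use the local coordinates $p=e^{\ad z}Y'$, where $Y'\in\h$ and $z=\sum z_\alpha e_\alpha$. The operator $A=A^c_3(Y')$ is skew-symmetric and kills $\h$, so
\begin{align*}
f_1&=(Ae^{-\ad z}Y,e^{-\ad z}h)\\
&=(A[z,Y],[z,h])-\tfrac12(A[z,Y],[z,[z,h]])-\tfrac12(A[z,[z,Y]],[z,h])+O(z^4).
\end{align*}
The first term is $-\sum_\alpha b_\alpha(Y')\alpha(Y)\alpha(h)z_\alpha z_{-\alpha}$. It vanishes because $b_{-\alpha}=-b_\alpha$. The next two terms add up to $\frac12\sum N\Omega\, b_\alpha(Y')z_\alpha z_\beta z_\gamma$, summed over ordered triples. This equals
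\[
\sum_{\text{triples}}N\Omega\,(b_\alpha+b_\beta+b_\gamma)(Y')\,z_\alpha z_\beta z_\gamma .
\]
It remains to substitute $Y'=Y+O(\nu)$ and $z_\alpha=-(e_{-\alpha},\nu)/\alpha(Y)+O(\nu^2)$.
\end{proof}

\subsection{Proof of the criterion}

\begin{Proposition}\label{single}
For an invariant $c$, the following are equivalent:
\begin{enumerate}
\item $c$ is admissible;
\item $\D^kc\in\sA$ for all $k$;
\item $\D^4c\in\sA$;
\item $b_\alpha+b_\beta+b_\gamma=0$ on $\h$ for every triple.
\end{enumerate}
\end{Proposition}

\begin{proof}
Lemmas~\ref{ideal} and~\ref{formula} show that (1) implies (2), and (2) contains (3). For a given triple and a regular $Y\in\h$, we can choose $a$ so that $\Omega\ne0$. The symmetrized monomials in \eqref{cubic} are linearly independent, so (3) implies (4).

Assume (4) and let $Y\in\h$. Choose $x\in\h$ with $\alpha(x)=b_\alpha(Y)$ for the simple roots $\alpha$. By induction on height, the same equality holds for all roots. Hence $A^c_3(Y)=\ad x$. Conjugation and density give (1).
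\end{proof}

In Theorem~\ref{criterion}, condition (a) now gives $\sB_\bc\subset\sA$, and hence (b) by Proposition~\ref{commutative}. Clearly (b) implies (c). Condition (c) says that $\D^4c_q\in\sA$ for all $q$, which gives (a).

\begin{Example}\label{gln}
Let $\g=\mathfrak{gl}_n$ with the trace form, and let $c_k$ be the sum of the principal $k\times k$ minors. Let $J$ be the ideal generated by the quadrics $y_{ij}y_{lm}+y_{im}y_{lj}$. Every minor is killed by $f(\partial)$ for $f\in J$. Modulo $J$ we have $y^2\equiv-\tr(y)\,y$, and so
\[
(\ad y)^3u-[y^3,u]=3(yuy^2-y^2uy)\equiv0 .
\]
Thus each $c_k$ is admissible, and the $\D^jc_k$ commute in every representation. This recovers \cite[Theorem~1.1]{Ngo}.
\end{Example}

\section{Types $F_4$ and $E_8$}\label{s4}

In this section, $\g$ is of type $F_4$ or $E_8$. The degrees are $2,6,8,12$ and $2,8,12,14,18,20,24,30$, respectively.

\subsection{There is no admissible generating set}

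\begin{Proposition}\label{none}
The ideal $I$ contains all invariants of degree $8$ in type $E_8$, and all invariants of degree $12$ in type $F_4$. Consequently, every generating set of $\CC[\g]^G$ contains a non-admissible element.
\end{Proposition}

\begin{proof}
Put $P_k(y)=\frac12\tr(\ad y)^{2k}$, so that $P_k=\sum_{\alpha>0}\alpha^{2k}$ on $\h$. There is no basic invariant of degree $4$. Hence $P_2=QP_1$, where $Q$ is a non-zero multiple of $P_1$. Differentiating gives
\[
\tr\bigl((\ad y)^3\ad u\bigr)=Q(y)\tr(\ad y\ad u).
\]
So $(\ad y)^3-Q(y)\ad y$ is the component of $(\ad y)^3$ orthogonal to $\ad\g$ under the trace form. The linear map that measures the failure of an operator to be a derivation has kernel $\ad\g$, so it is injective on the orthogonal complement. Therefore the entries of $(\ad y)^3-Q(y)\ad y$ lie in $I$. It follows that
\begin{equation}\label{reduce}
P_k\equiv Q^{k-1}P_1\pmod I\qquad(k\ge1).
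\end{equation}

\emph{Type $E_8$.} At $\theta^\vee$ we have $P_k=56+4^k$. At $(2,0,\dots,0)$, in the standard coordinates, we have $P_k=64+14\cdot4^k$. The values of $(P_1,P_2,P_3,P_4)$ at these two points are
\[
(60,72,120,312)\qquad\text{and}\qquad(120,288,960,3648).
\]
The invariant $P_3-Q^2P_1\in I$ has degree $6$, so it is a multiple of $P_1^3$. Its value at the first point is $120-72^2/60\ne0$. Hence $P_1^3\in I$, and then $P_4\in I$ by \eqref{reduce}. Since $3648\ne2^4\cdot312$, the invariants $P_4$ and $P_1^4$ are linearly independent. So they span the invariants of degree $8$.

\emph{Type $F_4$.} Let
\[
L_k=\sum_{1\le i<j\le4}\bigl((y_i+y_j)^{2k}+(y_i-y_j)^{2k}\bigr)
\]
be the sum over the long positive roots. By \cite{Mehta}, $L_1,L_3,L_4,L_6$ are basic invariants. The orthogonal involution
\[
R(y)=(y_1+y_2,\,y_1-y_2,\,y_3+y_4,\,y_3-y_4)/\sqrt2
\]
maps the long roots to $\sqrt2$ times the short roots. So it normalizes $W$, and $P_k=L_k+2^{-k}L_k\circ R$. Modulo decomposable invariants, $L_k\circ R\equiv\pm L_k$. Hence $P_1,P_3,P_4,P_6$ are also basic invariants.

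In particular, $P_5$ is a linear combination of $QP_4$, $Q^2P_3$ and $Q^4P_1$. Counting roots gives the following values.
\[
\begin{array}{c|c|c|rrrrr}
Y&P_k&Q&P_1&P_2&P_3&P_4&P_5\\\hline
(1,1,0,0)&14+4^k&5/3&18&30&78&270&1038\\
(2,0,0,0)&8+7\cdot4^k&10/3&36&120&456&1800&7176\\
(2,1,1,0)&12+6\cdot4^k+2\cdot9^k&5&54&270&1854&14670&124254
\end{array}
\]
The three rows determine the three coefficients uniquely, and we obtain
\[
21250\,P_5=111375\,QP_4-204750\,Q^2P_3+117369\,Q^4P_1 .
\]
The coefficients on the right add up to $23994\ne21250$. By \eqref{reduce}, it follows that $P_1^5\in I$. Again by \eqref{reduce}, every invariant of degree $12$ is congruent to a multiple of $P_1^6$, and so lies in $I$.

Finally, an admissible invariant is orthogonal to $I$ by Lemma~\ref{ideal}. Its component of degree $8$ in type $E_8$, or of degree $12$ in type $F_4$, is therefore zero. The homogeneous components of a generating set again generate $\CC[\g]^G$, so they include a non-zero element of each degree $d_q$. This proves the last statement.
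\end{proof}

\subsection{Proof of Theorem~\ref{main}(ii)}
Choose a non-admissible $c\in\bc$. By Proposition~\ref{single}, the function $b_\alpha+b_\beta+b_\gamma$ is not identically zero for some triple. By equivariance, this holds for its whole $W$-orbit.

The roots in the plane of a triple form a subsystem of type $A_2$ or $B_2$, which is $W$-conjugate to one generated by two simple roots. In types $A_2$ and $B_2$, the Weyl group acts transitively on triples. So there are adjacent simple roots $\alpha,\beta$ and a regular $Y\in\h$ with $b_\alpha(Y)+b_\beta(Y)\ne b_{\alpha+\beta}(Y)$. Choose $a\in\bc$ for which the corresponding $\Omega$ is non-zero, and put $Z=[\D^2a,\D^4c](Y)$.

We have $\sigma Z=-Z$, and $\sigma$ fixes every element of $U(\g)^\h$ of degree at most $2$. Therefore \eqref{cubic} can be written as
\[
Z=\sum_{\{\delta,\eta\}}\kappa_{\delta\eta}(u_{\delta\eta}-\sigma u_{\delta\eta}),\qquad
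u_{\delta\eta}=e_{-\delta-\eta}e_\delta e_\eta,\qquad\kappa_{\alpha\beta}\ne0 .
\]
The sum runs over pairs of positive roots whose sum is a root, each taken in one order.

Let $v$ be a highest weight vector of $V(\lambda)$. On the weight space $V(\lambda)_{\lambda-\alpha-\beta}$, only the term with $\{\delta,\eta\}=\{\alpha,\beta\}$ can be non-zero. Since $\lambda$ is regular, this weight space is the same as that of the Verma module. It has the basis $v_1=e_{-\alpha-\beta}v$, $v_2=e_{-\beta}e_{-\alpha}v$. Now $(\sigma u_{\alpha\beta})v_2\in\CC v_2$, whereas
\[
u_{\alpha\beta}v_2=(\lambda-\alpha,\beta)(\lambda,\alpha)\,v_1\ne0 .
\]
Thus $Zv_2\ne0$, and $\sB_\bc(V(\lambda))$ is not commutative. \qed

\section{Moments as basic invariants}\label{s5}

From now on, $\g$ is an arbitrary simple Lie algebra. This section proves the following statement.

\begin{Proposition}\label{moments}
The moments $c^\omega_d$ with $\omega\in\Lambda$ generate $\CC[\g]^G$. Hence there are $\omega_q\in\Lambda$ such that the $c^{\omega_q}_{d_q}$ are free generators.
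\end{Proposition}

\subsection{A matrix coefficient for the dual Lie algebra}
Let $\g^\vee$ be the Langlands dual Lie algebra, with Cartan subalgebra $\h^*=\h$. Let $\mathfrak b$ be its positive Borel subalgebra and $N_\pm$ its maximal unipotent groups. Take Chevalley generators $e_i,f_i$ of $\g^\vee$, so that $[e_i,f_i]=\alpha_i$. Write $2\rho=\sum r_i\alpha_i$ for the sum of the positive roots of $\g$. Then $e=\sum r_ie_i$, $2\rho$ and $f=\sum f_i$ form a principal $\mathfrak{sl}_2$-triple in $\g^\vee$. Let $\mathfrak a$ be the centralizer of $e$.

By Kostant's theorems \cite{K63,K78}, the action map $N_+\times(f+\mathfrak a)\to f+\mathfrak b$ is an isomorphism, and the invariants of $\g^\vee$ restrict isomorphically onto $\CC[f+\mathfrak a]$. Thus
\begin{equation}\label{kostant}
\CC[\h]^W\simeq\CC[f+\mathfrak b]^{N_+}\simeq\CC[f+\mathfrak a],
\end{equation}
where $p$ in the middle corresponds to $x\mapsto p(f+x)$ on the left. A coordinate dual to a vector of $\ad\rho$-weight $m$ in $\mathfrak a$ has degree $m+1$. These weights $m$ are the exponents of $\g$.

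Fix $\omega\in\Lambda$. Let $V$ be the irreducible $\g^\vee$-module of highest weight $\omega$, with highest weight vector $v$. It is minuscule or quasi-minuscule, so its non-zero weights form the single orbit $W\omega$. Put $M=2\rho(\omega)$. Then $f^Mv$ spans the lowest weight space. Let $v^*\in V^*$ vanish on the other weight spaces and satisfy $v^*(f^Mv)=1$. The polynomial
\[
p^\omega_d(y)=v^*(y^{M+d}v),\qquad y\in f+\mathfrak b,
\]
is $N_+$-invariant. On $\h$, the function $p^\omega_d(f+x)$ is homogeneous of degree $d$.

\begin{Lemma}\label{coefficient}
The function $x\mapsto p^\omega_d(f+x)$ on $\h$ is a constant multiple of $c^\omega_d$.
\end{Lemma}

\begin{proof}
For regular $x$ we have $f+x=\Ad(n(x))x$, where $n(x)\in N_-$ depends regularly on $x$. Let $\pi_\nu$ be the projection onto the weight space $V_\nu$. Then
\[
p^\omega_d(f+x)=\sum_{\nu\in W\omega}a_\nu(x)(\nu,x)^{M+d},\qquad a_\nu(x)=v^*\bigl(n(x)\pi_\nu n(x)^{-1}v\bigr).
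\]
By the Vandermonde determinant, these identities for all $d\ge0$ determine the $a_\nu$. So each $a_\nu$ is homogeneous of degree $-M$, and $a_{s\nu}(sx)=a_\nu(x)$ for $s\in W$.

The poles of $a_\omega$ lie on the root hyperplanes. For generic $x$,
\[
n(x)\pi_\omega n(x)^{-1}=\prod_{\nu\ne\omega}\frac{f+x-(\nu,x)}{(\omega-\nu,x)},
\]
where $\nu$ runs over the distinct weights of $V$. For a positive root $\beta$, exactly $\beta(\omega)$ of the differences $\omega-\nu$ are proportional to $\beta^\vee$. Hence $a_\omega\prod_{\beta>0}\beta^{\beta(\omega)}$ is a polynomial. It has degree $0$, so it is a constant.

All exponents $\beta(\omega)$ are $0$ or $1$, except that $\theta(\omega)=2$ when $\omega=\theta^\vee$. In that case $\theta(x)=(\omega,x)$. So in all cases $p^\omega_d(f+x)$ is a constant multiple of
\[
\sum_{\nu\in W\omega}\frac{(\nu,x)^{\ell+d}}{\prod_{\beta(\nu)>0}\beta(x)},\qquad\ell=\#\{\beta\mid\beta(\omega)>0\}.
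\]
The Harish-Chandra--Duistermaat--Heckman formula \cite{DH} states that
\[
\int_Ke^{(\Ad(k)\omega,x)}dk=C\sum_{\nu\in W\omega}\frac{e^{(\nu,x)}}{\prod_{\beta(\nu)>0}\beta(x)},\qquad C\ne0 .
\]
Comparing the terms of degree $d$ finishes the proof.
\end{proof}

\begin{Lemma}\label{derivative}
Let $u\in\mathfrak a$ have $\ad\rho$-weight $m$, and put $x_u=(-\ad f)^mu\in\h$. If $\omega(x_u)\ne0$, then $\partial_up^\omega_{m+1}(f)\ne0$.
\end{Lemma}

\begin{proof}
Write $V=V'\oplus V''$ as an $\mathfrak{sl}_2$-module, where $V'$ is spanned by $v,fv,\dots,f^Mv$. The form $v^*$ vanishes on $V''$. The component of $u$ in $\End V'$ commutes with $e$ and has weight $m$, so it equals $\kappa e^m$ for a scalar $\kappa$. Therefore
\[
\partial_up^\omega_{m+1}(f)=\kappa\sum_{i+j=M+m}v^*(f^ie^mf^jv).
\]
Moving $u$ to the right gives $uf^mv=x_uv=\omega(x_u)v$. So the hypothesis implies $\kappa\ne0$ and $m\le M$. All terms of the sum are non-negative, and the term with $j=m$ is positive.
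\end{proof}

\subsection{Proof of Proposition~\ref{moments}}
We claim that for each non-zero $u\in\mathfrak a$ of weight $m$, there is $\omega\in\Lambda$ with $\omega(x_u)\ne0$. Granting this, Lemma~\ref{derivative} shows that the linear parts of the $p^\omega_d$ at $f$ span $\mathfrak a^*$. By the graded Nakayama lemma, the $p^\omega_d$ generate $\CC[f+\mathfrak a]$. The proposition then follows from \eqref{kostant} and Lemma~\ref{coefficient}.

To prove the claim, write $x=x_u=\sum x_i\alpha_i$, so that $x_i=\varpi_i^\vee(x)$. The vector $x$ is non-zero and has weight zero in an irreducible $\mathfrak{sl}_2$-module of dimension $2m+1$. Hence $[e,[f,x]]=m(m+1)x$, that is,
\begin{equation}\label{eigen}
r_i\sum_j\alpha_j(\alpha_i^\vee)\,x_j=m(m+1)\,x_i\qquad\text{for all }i .
\end{equation}
So if the coordinates of $x$ vanish at a node and at all but one of its neighbors, they also vanish at the remaining neighbor.

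Suppose that $\omega(x)=0$ for all $\omega\in\Lambda$. The nodes occurring in $\Lambda$ are end nodes. If the Dynkin diagram is a path or has type $D_r$, the rule above gives $x=0$. In type $E$, it shows that $x$ vanishes along one arm and at the branch node $4$. Equation \eqref{eigen} for $i=2$ becomes $2r_2x_2=m(m+1)x_2$. By the tables of \cite{Bourbaki}, $2r_2$ equals $44$, $98$ and $272$ in types $E_6$, $E_7$ and $E_8$, respectively. The first two numbers are not of the form $m(m+1)$. The third is $16\cdot17$, and $16$ is not an exponent of $E_8$. Hence $x_2=0$, and the rule again gives $x=0$. This contradiction proves the claim. \qed

\begin{Remark}\label{rem:m}
If $\omega$ is minuscule, then $(\ad\omega)^3=\ad\omega$. For $c=c^\omega_d$, this gives
\[
A^c_3(Y)=d(d-1)\ad\nabla c^\omega_{d-2}(Y).
\]
So minuscule moments are admissible, and Yakimova's map $\mathsf m$ takes $c^\omega_d$ to a multiple of $c^\omega_{d-2}$.
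\end{Remark}

\section{Generators in all types}\label{s6}

\subsection{The Feigin--Frenkel center}
We work at the critical level, where
\[
[x[i],y[j]]=[x,y][i+j]-\hv\,i\,\delta_{i,-j}(x,y).
\]
Let $\mathbb V$ be the vacuum module, generated by a vector $\vac$ with $\g[t]\vac=0$. We identify it with $U(\hat\g_-)$. By definition, $\FF=\{S\in\mathbb V\mid\g[t]S=0\}$. It is a commutative subalgebra of $U(\hat\g_-)$, stable under the derivation $\tau=-\partial_t$.

Elements $S_1,\dots,S_r\in\FF$ form a \emph{complete set of Segal--Sugawara vectors} if their symbols are the copies in $S(\g[-1])$ of free homogeneous generators of $\CC[\g]^G$. The elements $\tau^jS_q$ then freely generate $\FF$; see \cite{FF} and \cite[Section~1.6]{Yakimova}.

\begin{Proposition}\label{central}
If $\omega$ is minuscule or $\omega=\theta^\vee$, then $S^\omega_d\in\FF$ for all $d$.
\end{Proposition}

\begin{proof}
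We have $\Gamma(\xi)=\exp(\xi\otimes\varphi)$, where $\varphi(t)=\log\frac{t+\varepsilon}{t-\varepsilon}$ is expanded in $\varepsilon$. All identities below are read coefficientwise in $\varepsilon$.

If $y$ is a sum of eigenvectors of $\ad\xi$ with eigenvalues $0,\pm1$, then
\begin{equation}\label{exchange}
\bigl(y[1]+\varepsilon[\xi,y][0]\bigr)\Gamma(\xi)=\Gamma(\xi)\bigl(y[1]-\varepsilon[\xi,y][0]-2\varepsilon\hv(\xi,y)\bigr).
\end{equation}
For the eigenvalues $\pm1$, we have $(\xi,y)=0$, and \eqref{exchange} is the identity $(t\pm\varepsilon)e^{\mp\varphi}=t\mp\varepsilon$. For the eigenvalue $0$, it follows from $[y[1],\xi[-j]]=-\hv\delta_{j1}(\xi,y)$.

Write $S^\omega(\varepsilon)=\int_K\Ad(k)\Phi\,dk$, where $\Phi\in\mathbb V[[\varepsilon]]$ is the expression before averaging over $K$. The vector $S^\omega(\varepsilon)$ is $G$-invariant, and $\g[0]$ and $\g[1]$ generate $\g[t]$. So we must show that $\sum_iX_i\otimes X_i[1]S^\omega(\varepsilon)=0$. This tensor is the $K$-average of
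\[
\Theta=\sum_iX_i\otimes X_i[1]\Phi\in(\g\otimes\mathbb V)[[\varepsilon]] .
\]
It therefore suffices to prove $\Theta\equiv0$, where $\equiv$ is congruence modulo $\g\cdot(\g\otimes\mathbb V)$. For any $v\in\mathbb V$ and $\xi\in\g$,
\begin{equation}\label{parts}
-X_i\otimes[\xi,X_i][0]v\equiv(\ad X_i)^2\xi\otimes v .
\end{equation}
Recall also that $\sum_i(\ad X_i)^2=2\hv$.

\emph{Case 1: $\omega$ is minuscule.} Here $\Phi=\Gamma(\omega)\vac$. By \eqref{exchange},
\[
y[1]\Phi=-\varepsilon[\omega,y][0]\Phi-2\varepsilon\hv(\omega,y)\Phi\qquad\text{for all }y\in\g .
\]
So \eqref{parts} gives $\Theta\equiv\varepsilon(2\hv-2\hv)\,\omega\otimes\Phi=0$.

\emph{Case 2: $\omega=\theta^\vee$.} Put $n=\hv-2$, $\Gamma_j=\Gamma(\xi_j)$ and $v=\Gamma_1\Gamma_2\vac$. In this proof, $\int$ denotes integration over $\Sigma\times\Sigma$ against $(w,w)^nd\xi_1d\xi_2$. Thus $\Phi=\int v$.

There is an orthogonal decomposition $\g=\mathfrak l\oplus\mathfrak m\oplus\s$. Here $\mathfrak l$ is the centralizer of $\s$, and $\mathfrak m$ is a sum of two-dimensional simple $\s$-modules. Choose the $X_i$ adapted to it. On $\s$, the sums of $(\ad X_i)^2$ over the bases of $\mathfrak l$ and of $\s$ act by $0$ and by $4$. So the sum over the basis of $\mathfrak m$ acts on $\s$ by $2n$. We compute the contributions of the three summands to $\Theta$.

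For $y\in\mathfrak l$, we have $y[1]v=0$.

On $\mathfrak m$, the operators $J_j=2\ad\xi_j$ satisfy $J_j^2=1$, so $e^{-\varphi\ad\xi_j}=(t-\varepsilon J_j)/\sqrt{t^2-\varepsilon^2}$. There are no central terms, because $\mathfrak m$ is orthogonal to $\s$. For $y\in\mathfrak m$, we get
\[
\Gamma_2^{-1}\Gamma_1^{-1}\bigl((t+\varepsilon J_1)y\bigr)\Gamma_1\Gamma_2=(t-\varepsilon J_2)y ,
\]
and the right-hand side kills $\vac$. Hence $y[1]v=-2\varepsilon[\xi_1,y][0]v$. By \eqref{parts}, the contribution of $\mathfrak m$ is congruent to
\begin{equation}\label{mpart}
\varepsilon\int4n\,\xi_1\otimes v .
\end{equation}

For $y\in\s$, two applications of \eqref{exchange} give
\begin{equation}\label{spart}
y[1]v=-\varepsilon[\xi_1,y][0]v-\varepsilon\,\Gamma_1\,[w,y][0]\,\Gamma_2\vac-2\varepsilon\hv(w,y)v .
\end{equation}
For a fixed $x\in\s$, the vector $\Gamma_1x[0]\Gamma_2\vac$ is the derivative of $v$ in the variable $\xi_2$ along the vector field $[x,\xi_2]$. This field is a complex linear combination of infinitesimal rotations of $\Sigma$, so it is divergence free. Expand $[w,y]=\sum_{X_i\in\s}([w,y],X_i)X_i$ and integrate by parts in $\xi_2$. Differentiating the coefficients gives
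\[
\sum_{X_i\in\s}([[X_i,\xi_2],y],X_i)=4(\xi_2,y).
\]
The derivative of $(w,w)$ along $[[w,y],\xi_2]$ is
\[
2(w,[[w,y],\xi_2])=2\bigl(y,(\ad w)^2\xi_2\bigr)=2(w,w)(\xi_2-\xi_1,y).
\]
Here we used $(\ad w)^2x=2(w,w)x-2(w,x)w$ for $x\in\s$, and $(w,\xi_2)=(w,w)/2$. Consequently,
\[
-\int\Gamma_1\,[w,y][0]\,\Gamma_2\vac=\int\bigl(4\xi_2+2n(\xi_2-\xi_1),y\bigr)v .
\]
Apply \eqref{parts} to the first term of \eqref{spart}, and add \eqref{mpart}. We obtain
\begin{align*}
\Theta&\equiv\varepsilon\int\bigl(4n\xi_1+4\xi_1+4\xi_2+2n(\xi_2-\xi_1)-2\hv w\bigr)\otimes v\\
&=\varepsilon(2n+4-2\hv)\int w\otimes v=0 .\qedhere
\end{align*}
\end{proof}

\subsection{Generators of the centralizer}
Let $c_1,\dots,c_r$ be homogeneous free generators of $\CC[\g]^G$. We use two known facts about the shifts $\partial_Y^jc_q\in S(\g)$, $0\le j<d_q$.
\begin{itemize}
\item They are algebraically independent for every regular $Y\in\g$ \cite[Section~3]{FFTL}.
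\item For $Y$ outside a countable union of proper closed subsets of $\h$, they generate the Poisson centralizer of the elements \eqref{vinberg} \cite[Theorem~1]{Rybnikov}.
\end{itemize}

\begin{Lemma}\label{generation}
Let $F_{q,k}\in\sA$ for $1\le k\le d_q$. Suppose that $F_{q,k}(Y)$ has PBW degree at most $k$, and that its image in $S^k(\g)$ is a non-zero constant multiple of $\partial_Y^{d_q-k}c_q$. Then the $F_{q,k}$ generate $\sA$ over $\CC[\g]^G$.
\end{Lemma}

\begin{proof}
Let $F\in\sA$ have values of PBW degree at most $m$. Give $F_{q,k}$ degree $k$, and let $M_1,M_2,\dots$ be the finitely many monomials of degree at most $m$ in these commuting elements. For $Y\in\h$ as in the second fact, induction on the PBW degree shows that $F(Y)$ lies in the span of the $M_i(Y)$. The conjugates of such $Y$ are Zariski dense in $\g$.

By the first fact, the $M_i(Y)$ are linearly independent at every regular $Y$. Hence $F=\sum a_iM_i$ on the regular locus, with unique regular functions $a_i$. By uniqueness, the $a_i$ are $G$-invariant. The complement of the regular locus has codimension $3$, so $a_i\in\CC[\g]^G$.
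\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{explicit}]
(i) The statement about $S^\omega_d$ is Proposition~\ref{central}. For $S\in\FF$, we have $\varrho_z(\tau S)=-\partial_z\varrho_z(S)$. So $\sB$ contains every coefficient of $\varrho_z(S)$, viewed as a polynomial in $z^{-1}$. Since $\varrho_z(\Gamma(\xi))(Y)=e^{2\varepsilon(\xi,Y)}e^{\varphi(z)\xi}$, we get
\[
\varrho_z(S^\omega(\varepsilon))=\sum_{a,b\ge0}\frac{(2\varepsilon)^a\varphi(z)^b}{a!\,b!}\,B^\omega_{a,b}.
\]
Here $\varphi(z)$ is a power series in $\varepsilon/z$ with leading term $2\varepsilon/z$. So the coefficient of $\varepsilon^{a+b}z^{-b}$ is a non-zero multiple of $B^\omega_{a,b}$ plus a combination of the $B^\omega_{a,b'}$ with $b'<b$. By induction on $b$, all $B^\omega_{a,b}$ lie in $\sB$.

(ii) The $\omega_q$ exist by Proposition~\ref{moments}. In \eqref{quasi}, the element $w$ is $K$-conjugate to $\sqrt{(w,w)/2}\;\theta^\vee$. So in both \eqref{minuscule} and \eqref{quasi}, the image of $S^\omega_d$ in $S^d(\hat\g_-)$ is a positive multiple of the copy of $c^\omega_d$ in $S(\g[-1])$. This proves the statement about Segal--Sugawara vectors.

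Similarly, the image of $B^\omega_{a,b}(Y)$ in $S^b(\g)$ is a positive multiple of $\partial_Y^ac^\omega_{a+b}$. Moreover, $B^\omega_{a,2}$ is a positive multiple of $\D^2c^\omega_{a+2}$. For $\omega=\theta^\vee$, this holds because $\xi_1^2+2\xi_1\xi_2+\xi_2^2=w^2+[\xi_1,\xi_2]$, and the last term integrates to zero by symmetry.

Thus the commutative algebra $\sB$ contains $\D^2c$ for all $c$ in a generating set, and so $\sB\subset\sA$. The elements $B^{\omega_q}_{d_q,0}$ generate $\CC[\g]^G$. By Lemma~\ref{generation}, the $B^{\omega_q}_{a,b}$ with $a+b=d_q$ generate $\sA$. They lie in $\sB$, so they generate $\sB$, and $\sB=\sA$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{criterion}]
Condition (d) implies (b). If (a) holds, then $\D^kc_q\in\sA$ by Proposition~\ref{single}. Lemma~\ref{generation} with $F_{q,k}=\D^kc_q$ gives $\sB_\bc=\sA=\sB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
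By Theorem~\ref{criterion}, it suffices to find admissible homogeneous free generators. In types $A$, $B$, $C$, $D$, $E_6$ and $E_7$, they are given by Proposition~\ref{moments} and Remark~\ref{rem:m}. The two minuscule coweights of $E_6$ have the same moments up to sign, so either can be used. In type $G_2$, the quadratic invariant is admissible because its third derivatives vanish. Yakimova \cite{Yakimova} exhibits a basic invariant $c$ of degree $6$ with $\mathsf m(c)\in S(\g)$, which is therefore admissible.
\end{proof}

\end{document}
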